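# A short proof that the Allen–Cahn triple junction has a unique blow-down

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng proved that the planar Allen–Cahn system with a triple-well potential has an entire minimizing solution whose blow-downs converge to a single triple junction. We give a short, self-contained proof. The stress–energy tensor has a vector potential, which tends to a constant $p_i$ in the $i$-th phase. In every blow-down, the interface between phases $i$ and $j$ has normal $(p_j-p_i)/|p_j-p_i|$, so the blow-down is unique. We also give a short proof of the existence theorem from which Geng's proof starts.

## 1. Introduction

### The theorem

Let $m\ge2$ and $W\in C^2(\mathbb R^m;[0,\infty))$. We assume:

* **(A1)** $W$ vanishes exactly at three points $a_1,a_2,a_3$, each $D^2W(a_i)$ is positive definite, and $z\cdot\nabla W(z)\ge0$ for $|z|\ge M$.
* **(A2)** $\sigma_{ij}<\sigma_{il}+\sigma_{lj}$ whenever $\{i,j,l\}=\{1,2,3\}$.

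Here $\sigma_{ij}$ is the infimum of the action $\int_{\mathbb R}\big(\frac12|U'|^2+W(U)\big)$ over paths with $U(-\infty)=a_i$ and $U(+\infty)=a_j$. We may enlarge $M$, so we assume $|a_i|\le M$.

For maps from the plane to $\mathbb R^m$, write
$$e(u)=\tfrac12|\nabla u|^2+W(u),\qquad E(u,\Omega)=\int_\Omega e(u),\qquad u_r(x)=u(rx).$$
A bounded $H^1$ map $u$ is a *minimizer* in a disc $B$ if $E(u,B)\le E(u+\varphi,B)$ for all $\varphi\in C_c^1(B)$. By approximation, the inequality then holds for all bounded $\varphi\in H_0^1(B)$. Minimizers are $C^2$ in $B$ and solve
$$\Delta u=\nabla W(u).\tag{1}$$
A *minimizing solution* is a map on $\mathbb R^2$ that is a minimizer in every disc.

Given points $q_1,q_2,q_3\in\mathbb R^2$ with $|q_i-q_j|=\sigma_{ij}$, set
$$\nu_{ij}=\frac{q_j-q_i}{\sigma_{ij}},\qquad D_i=\{x:\ x\cdot\nu_{ij}<0\text{ for both }j\ne i\},\qquad Y=\sum_i a_i\chi_{D_i}.\tag{2}$$
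The $D_i$ are three sectors with vertex $0$ whose angles obey Young's law. If the $\sigma_{ij}$ are equal, the angles are $120^\circ$. The ray $L_{ij}$ between $D_i$ and $D_j$ has unit normal $\nu_{ij}$, pointing into $D_j$.

Let $\mathcal Y$ be the set of all these *triple junction maps* $Y$. It is a single orbit of $O(2)$, so it is compact in $L^1(B_1)$.

> **Theorem.** Under (A1) and (A2), there are a bounded minimizing solution $u$ and a map $Y\in\mathcal Y$ such that $u_r\to Y$ in $L^1_{\rm loc}(\mathbb R^2)$ as $r\to\infty$.

For $m=2$ and equal $\sigma_{ij}$, this is the main theorem of Geng [G1], who also remarks on the case of unequal $\sigma_{ij}$. It follows from two statements.

> **Proposition A (uniqueness).** Let $u$ be a bounded minimizing solution with
> $$\operatorname{dist}_{L^1(B_1)}(u_r,\mathcal Y)\to0\quad\text{as }r\to\infty.\tag{3}$$
> Then $u_r$ converges in $L^1_{\rm loc}(\mathbb R^2)$ to an element of $\mathcal Y$.

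> **Proposition B (existence).** There is a bounded minimizing solution satisfying (3).

### Earlier proofs

For $m=2$, Proposition B is due to Alikakos and Geng [AG1, AG2]. It was proved independently by Sandier and Sternberg [SS], who assume that the minimizing connections are unique.

Geng [G1] takes Proposition B and the asymptotic equipartition of energy from [SS] as input. He proves upper and lower energy bounds on $B_R$ that agree up to $O(R^\alpha)$, with $\alpha<1$, using slicing in two directions. He then confines the diffuse interface to an $O(R^\beta)$ neighbourhood of a triod, with $\beta<1$, using a variational maximum principle. Finally he sums the rotations of these triods over dyadic scales.

Three other works treat closely related problems.

* In the half-plane, Geng [G2] has a simpler uniqueness proof. The flux of the stress–energy tensor through large semicircles converges. Convergence of the energy measures and smallness of the radial energy identify the limit as a weighted sum of the interface directions. In the whole plane the flux through a circle is zero, so this vector cannot detect a rotation of the junction.
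* Alikakos, Fusco and Geng [AFG] construct four-phase junctions with a unique blow-down by descending through smaller and smaller good circles. Each step uses tight energy bounds and quantitative localization of the interface.
* For the scalar equation, Wang [W] proves uniqueness using the potential of the stress–energy tensor, introduced in this setting by Smyrnelis [Sm]. That potential is convex by Modica's inequality, which is not available for systems.

### What is new

Sections 2 and 3 prove Proposition A, and so replace the whole argument of [G1]. We use the gradient $F$ of the potential of [Sm, W]; the underlying conservation law is that of [A, Gu]. Two observations make convexity unnecessary.

1. Inside a phase, the energy at scale $r$ is bounded. Hence the averages of $F$ converge there to a constant $p_i$.
2. Only the direction of $p_j-p_i$ matters. It is determined by $\operatorname{curl}F=0$ and $\operatorname{div}F=2W(u)$, so the energy of an interface never has to be computed.

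The tools are the interior gradient estimate, Poincaré's inequality and Rellich's theorem. We use no sharp energy bound, $\Gamma$-convergence, equipartition, monotonicity formula, density estimate or maximum principle.

A reader who accepts Proposition B, as [G1] does, can stop after Section 3. Section 4 proves Proposition B, so that the Theorem depends on none of the works above. It follows the descent scheme of [AFG]. Since Proposition A needs no rate, one compactness lemma replaces the quantitative estimates. We do not recover the power-law localization found along the way in [G1], which is not part of the theorem.

## 2. Pure phases carry little energy

Constants $C$ depend only on $W$ and $M$. On a circle, $\partial_T$ denotes the derivative with respect to arclength.

**Lemma 1.** Let $B=B_r(x)$ with $r\ge2$. Let $v$ be a minimizer in $B$ with Lipschitz trace, let $V$ be Lipschitz on $\overline B$, and suppose $|v|,|V|\le M$. Then
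$$E(v,B)\le E(V,B)+E\big(V,B\setminus B_{r-1}(x)\big)+C\int_{\partial B}\big(|\partial_T(v-V)|^2+|v-V|^2\big).$$

*Proof.* For $|\omega|=1$ and $0\le\rho\le r$, put
$$\varphi(x+\rho\omega)=(\rho-r+1)_+\,(v-V)(x+r\omega).$$
Then $V+\varphi$ has the same trace as $v$, and $\varphi=0$ on $B_{r-1}(x)$. Also $\int_B(|\nabla\varphi|^2+|\varphi|^2)$ is at most $C$ times the boundary integral.

By (A1), $\sqrt W$ is locally Lipschitz. Hence $e(V+\varphi)\le2e(V)+C(|\nabla\varphi|^2+|\varphi|^2)$ on $B\setminus B_{r-1}(x)$. Now use $E(v,B)\le E(V+\varphi,B)$. ∎

Until the end of Section 3, $u$ is a bounded minimizing solution. Enlarging $M$, we assume $|u|\le M$. By (1) and the interior gradient estimate, $|\Delta u|+|\nabla u|\le C$. Lemma 1 with $V\equiv a_i$ gives, for every $i$, $x$ and $r\ge2$,
$$E(u,B_r(x))\le C\int_{\partial B_r(x)}\big(|\nabla u|^2+|u-a_i|^2\big)\le Cr.\tag{4}$$

Fix disjoint open balls $O_i\subset\mathbb R^m$ centred at the $a_i$, so small that $|z-a_i|^2\le CW(z)$ on $O_i$. There is $c_0>0$ such that, for every segment or circle $\Gamma$ of length at least $1$,
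$$\int_\Gamma W(u)<c_0\quad\Longrightarrow\quad u(\Gamma)\subset O_j\ \text{ for some }j.\tag{5}$$
Indeed, $W(u)$ is Lipschitz, and it is bounded below by a positive constant wherever $u\notin\bigcup_j O_j$. So a small integral forces $u(\Gamma)\subset\bigcup_j O_j$, and $\Gamma$ is connected.

**Lemma 2.** If $R_k\to\infty$ and $\int_{B_{4R_k}(x_k)}|u-a_i|=o(R_k^2)$, then $E(u,B_{R_k}(x_k))\to0$.

*Proof.* We drop $k$ and the centre from the notation. Take a cutoff $0\le\zeta\le1$ supported in $B_{4R}$, with $\zeta=1$ on $B_{3R}$ and $|\nabla\zeta|\le1$. Then
$$\int\zeta|\nabla u|^2=-\int(u-a_i)\cdot(\zeta\Delta u+\nabla u\,\nabla\zeta)\le C\int_{B_{4R}}|u-a_i|=o(R^2).$$
Averaging the first inequality in (4) over $r\in(2R,3R)$ gives $E(u,B_{2R})=o(R)$.

Hence $\int_{\partial B_r}e(u)=o(1)$ for some $r\in(R,2R)$. By (5), $u(\partial B_r)\subset O_j$ for some $j$. Applying (4) with $a_j$ gives
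$$E(u,B_R)\le C\int_{\partial B_r}e(u)=o(1).\qquad∎$$

## 3. Proof of Proposition A

**Step 1: the field $F$.** Consider the symmetric matrix
$$S=\begin{pmatrix}W(u)+\frac12|\partial_1u|^2-\frac12|\partial_2u|^2&\partial_1u\cdot\partial_2u\\[2pt] \partial_1u\cdot\partial_2u&W(u)-\frac12|\partial_1u|^2+\frac12|\partial_2u|^2\end{pmatrix}.$$
By (1),
$$\partial_2S_{11}-\partial_1S_{12}=(\nabla W(u)-\Delta u)\cdot\partial_2u=0,$$
and likewise $\partial_1S_{22}=\partial_2S_{21}$. So each row of $S$ is a gradient, and there is $F:\mathbb R^2\to\mathbb R^2$ with $DF=S$. We use only the following properties:
$$DF\text{ is symmetric},\qquad \operatorname{div}F=2W(u),\qquad |DF|\le2e(u).\tag{6}$$

**Step 2: $F$ has a limit in each phase.** By (3), choose $Y_r\in\mathcal Y$ with $\|u_r-Y_r\|_{L^1(B_1)}\to0$. Let $b_i(r)$ be the point of norm $\frac12$ on the bisector of the $i$-th sector of $Y_r$. Fix $h\in(0,\frac1{16})$, independent of $r$, such that $B_{8h}(b_i(r))$ lies in that sector. Define
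$$P_i(r)=\text{the mean of }F\text{ over }B_{hr}(r\,b_i(r)).$$

Let $(1-h)r\le s\le r$. Since $Y_r$ is invariant under dilations,
$$\|u_s-Y_r\|_{L^1(B_1)}\le(r/s)^2\,\|u_r-Y_r\|_{L^1(B_1)}.$$
So $\|Y_s-Y_r\|_{L^1(B_1)}\to0$, and hence $|b_i(s)-b_i(r)|\to0$, uniformly in $s$ as $r\to\infty$.

For large $r$ it follows that $|s\,b_i(s)-r\,b_i(r)|\le hr$. The discs defining $P_i(s)$ and $P_i(r)$ then both lie in $B=B_{2hr}(r\,b_i(r))$. Lemma 2, with $R=2hr$, gives $E(u,B)\le1$ for large $r$. By Poincaré's inequality and (6),
$$|P_i(s)-P_i(r)|\le\frac Cr\int_B|DF|\le\frac Cr.$$
These bounds are summable along a geometric sequence of radii. Therefore
$$p_i=\lim_{r\to\infty}P_i(r)$$
exists for $i=1,2,3$.

**Step 3: the blow-down of $F$.** Let $r_k\to\infty$ be any sequence with $u_{r_k}\to Y\in\mathcal Y$ in $L^1(B_1)$. We use the notation (2) for this $Y$, and pass to subsequences freely.

Put $F_k(x)=F(r_kx)$. By (6),
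$$\int_\Omega|DF_k|\le\frac2{r_k}E(u,r_k\Omega).$$
For $\Omega=B_1$ this is bounded, by (4). For $\Omega=B_\rho(y)$ with $B_{4\rho}(y)\subset D_i\cap B_1$ it tends to $0$, by Lemma 2.

Since $Y_{r_k}\to Y$, the disc $B_h(b_i(r_k))$ lies in $D_i\cap B_1$ for large $k$. The mean of $F_k$ over this disc is $P_i(r_k)$, which tends to $p_i$.

By Poincaré's inequality and Rellich's theorem, a subsequence of $F_k$ converges in $L^1(B_1)$. The limit is constant on each $D_i\cap B_1$, and the constant must be $p_i$. Thus $F_k\to\sum_ip_i\chi_{D_i}$. Differentiating, we get
$$DF_k\longrightarrow\sum_{i<j}(p_j-p_i)\otimes\nu_{ij}\ \mathcal H^1|_{L_{ij}}$$
as distributions in $B_1$.

The limit is symmetric, so $p_j-p_i=\lambda_{ij}\nu_{ij}$ for some real numbers $\lambda_{ij}$. Taking traces gives
$$2r_kW(u_{r_k})\longrightarrow\sum_{i<j}\lambda_{ij}\,\mathcal H^1|_{L_{ij}}.\tag{7}$$

**Step 4: $\lambda_{ij}>0$.** We may assume $u_{r_k}\to Y$ almost everywhere in $B_1$. Take a small closed square $Q\subset B_1$ that is centred on $L_{ij}$, has two sides parallel to it, and misses the other two rays. Slice $Q$ into segments $\Gamma$ perpendicular to $L_{ij}$.

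For almost every $\Gamma$, the set $u(r_k\Gamma)$ meets both $O_i$ and $O_j$ once $k$ is large. By (5),
$$r_k\int_\Gamma W(u_{r_k})=\int_{r_k\Gamma}W(u)\ge c_0.$$
Fatou's lemma gives $\liminf_k r_k\int_QW(u_{r_k})>0$. Test (7) with a nonnegative function in $C_c^\infty(B_1)$ that equals $1$ on $Q$ and vanishes on the other two rays. This gives $\lambda_{ij}>0$.

**Conclusion.** We have shown that $p_i\ne p_j$ and
$$\nu_{ij}=\frac{p_j-p_i}{|p_j-p_i|}.$$
The right side does not depend on the sequence $r_k$, and by (2) the $\nu_{ij}$ determine $Y$.

By (3) and the compactness of $\mathcal Y$, every sequence $r_k\to\infty$ has a subsequence to which Steps 3 and 4 apply. Hence $u_r\to Y$ in $L^1(B_1)$. Finally, for every $\rho>0$,
$$\|u_r-Y\|_{L^1(B_\rho)}=\rho^2\|u_{\rho r}-Y\|_{L^1(B_1)}\to0.\qquad∎$$

## 4. Proof of Proposition B

We solve a Dirichlet problem on a large disc, follow the junction down to a bounded scale, and recentre there.

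By (A2), there are $t_i>0$ with $\sigma_{ij}=t_i+t_j$. Set
$$t_0=\min_it_i,\qquad \Sigma=\sum_{i<j}\sigma_{ij}=2\sum_it_i,\qquad Y^\xi=Y(\cdot-\xi),$$
$$E_T(v,\partial B)=\int_{\partial B}\big(\tfrac12|\partial_Tv|^2+W(v)\big).$$
By (A1), radial projection onto $\{|z|\le M\}$ increases neither energy nor action. So all paths and Dirichlet minimizers below can be taken bounded by $M$. In this section, "minimizer" means a minimizer that is bounded by $M$ and has Lipschitz trace.

### 4.1. Three standard ingredients

**Partitions.** Let $Z=\sum_ia_i\chi_{S_i}$, where the $S_i$ form a partition into sets of locally finite perimeter. Let $\Gamma_{ij}=\partial^*S_i\cap\partial^*S_j$, with unit normal $n_{ij}$ pointing into $S_j$. Up to $\mathcal H^1$-null sets, $\partial^*S_i$ is the disjoint union of the two $\Gamma_{ij}$ with $j\ne i$ [AFP, §4.4]. Thus
$$D\chi_{S_i}=-\sum_{j\ne i}n_{ij}\,\mathcal H^1|_{\Gamma_{ij}},\tag{8}$$
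and the weighted perimeter of $Z$ is
$$\mathcal P(Z,\Omega):=\sum_it_i|D\chi_{S_i}|(\Omega)=\sum_{i<j}\sigma_{ij}\mathcal H^1(\Gamma_{ij}\cap\Omega).$$

**The Modica–Mortola bound** (compare [B]). Let $d_i(z)$ be the infimum of the action over Lipschitz paths from $a_i$ to $z$ defined on bounded intervals. Truncating and concatenating paths gives $d_i(a_j)=\sigma_{ij}$ and $d_i+d_j\ge\sigma_{ij}$. Traversing a segment at the best constant speed gives
$$|d_i(z)-d_i(z')|\le|z-z'|\max_{[z,z']}\sqrt{2W}.$$
Put $\psi_i=(t_i-d_i)_+$. Then $\psi_i(a_j)=t_i\delta_{ij}$, and the sets $\{\psi_i>0\}$ are disjoint. So every locally Lipschitz $v$ satisfies
$$\sum_i|\nabla(\psi_i\circ v)|\le\sqrt{2W(v)}\,|\nabla v|\le e(v)\quad\text{a.e.}\tag{9}$$

Now let $v_k$ be such maps, with $|v_k|\le M$, $r_k\to\infty$ and $E(v_k,B_{r_k})=O(r_k)$. Put $w_k=v_k(r_k\,\cdot)$. By (9), the functions $\psi_i(w_k)$ are bounded in $W^{1,1}(B_1)$. Also $W(w_k)\to0$ in $L^1(B_1)$. Along a subsequence, all these functions converge almost everywhere.

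Since the $\psi_i$ distinguish the wells, $w_k$ converges in $L^1(B_1)$ to some $Z=\sum_i a_i\chi_{S_i}$, and $\psi_i(w_k)\to t_i\chi_{S_i}$. Lower semicontinuity of the total variation gives
$$\mathcal P(Z,\Omega)\le\liminf_k r_k^{-1}E(v_k,r_k\Omega)\qquad\text{for open }\Omega\subset B_1.\tag{10}$$

The same argument works on circles. If $E_T(v_k,\partial B_{r_k})$ is bounded, a subsequence of $w_k$ converges in $L^1(\partial B_1)$ to a map $g$ with values in the wells, and
$$\sum_it_iN_i\le\liminf_kE_T(v_k,\partial B_{r_k}),\tag{11}$$
where $N_i$ is the number of jumps of $\chi_{\{g=a_i\}}$.

**A comparison map.** Fix $Y\in\mathcal Y$ and $\kappa>0$. For $i<j$, choose a Lipschitz path $U_{ij}$ of action at most $(1+\kappa)\sigma_{ij}$ that equals $a_i$ on $(-\infty,-\ell]$ and $a_j$ on $[\ell,\infty)$, for some large $\ell$.

Outside a large disc, the three strips $\{\operatorname{dist}(x,L_{ij})\le\ell\}$ are disjoint. There we set $V(x)=U_{ij}(x\cdot\nu_{ij})$ in the strips and $V=Y$ elsewhere. Extend $V$ to a Lipschitz map on $\mathbb R^2$ with $|V|\le M$.

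Fix $|\xi|\le\frac1{10}$ and let $V^r=V(\cdot-r\xi)$. The strips cross $\partial B_r$ transversally. So $V^r=Y^{r\xi}$ on $\partial B_r$ outside three arcs of bounded length, and as $r\to\infty$,
$$E(V^r,B_r)\le(1+\kappa)\,r\,\mathcal P(Y^\xi,B_1)+O(1),\qquad E(V^r,B_r\setminus B_{r-1})=O(1).\tag{12}$$
For $\xi=0$ the crossings are asymptotically perpendicular, so
$$\limsup_{r\to\infty}E_T(V,\partial B_r)\le(1+\kappa)\Sigma.\tag{13}$$

### 4.2. Good discs

Let $\tau_{ij}$ be the unit direction of the ray $L_{ij}$. Rotate $Y$ by a small angle $\alpha$, translate it by a small vector $\xi$, and record the polar angles of the three points where its rays meet $\partial B_1$. The differential of this map at $(\alpha,\xi)=(0,0)$ is
$$(\alpha,\xi)\longmapsto(\alpha+\xi\cdot\tau_{ij}^\perp)_{i<j}.$$
It is invertible, because three distinct points of a circle are not collinear. By the inverse function theorem, we can fix $\eta>0$ with the following property.

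> $(*)$ If $g:\partial B_1\to\{a_1,a_2,a_3\}$ is within $\eta$ of $\mathcal Y$ in $L^1(\partial B_1)$, then each set $\{g=a_i\}$ has positive measure. If these three sets are also arcs, then $g=Y^\xi$ on $\partial B_1$ for some $Y\in\mathcal Y$ and $|\xi|\le\frac1{10}$.

Call a disc $B_r(x)$ *good* for $v$ if
$$E_T(v,\partial B_r(x))\le\Sigma+t_0\qquad\text{and}\qquad\operatorname{dist}_{L^1(\partial B_1)}\big(v(x+r\,\cdot),\mathcal Y\big)\le\eta.\tag{14}$$

**Lemma 3.** Let $r_k\to\infty$, and let $v_k$ be a minimizer in $B_{r_k}$ for which $B_{r_k}$ is good. Then there are $Y\in\mathcal Y$ and $|\xi|\le\frac1{10}$ such that, along a subsequence:

* (a) $w_k=v_k(r_k\,\cdot)\to Y^\xi$ in $L^1(B_1)$;
* (b) for large $k$, some disc $B_{\theta r_k}(r_k\xi)$ with $\frac14\le\theta\le\frac12$ is good for $v_k$.

*Proof.* **Boundary values.** By (11), we may assume $w_k\to g$ in $L^1(\partial B_1)$, with $\sum_i t_iN_i\le2\sum_i t_i+t_0$. Each $N_i$ is even, and it is positive by $(*)$. So $N_i=2$ for all $i$, and the sets $\{g=a_i\}$ are arcs. By $(*)$, $g=Y^\xi$ on $\partial B_1$ for some $Y\in\mathcal Y$ and $|\xi|\le\frac1{10}$.

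**Upper bound.** Apply Lemma 1 to $v_k$ and the comparison map $V^{r_k}$ built from $Y$ and $\xi$. In the boundary integral, the derivative term is $O(1)$ and the other term is $o(r_k)$. Using (12) and then letting $\kappa\to0$, we obtain
$$\limsup_kr_k^{-1}E(v_k,B_{r_k})\le\mathcal P(Y^\xi,B_1).\tag{15}$$

So we may assume $w_k\to Z=\sum_i a_i\chi_{S_i}$ in $L^1(B_1)$. Extend $w_k$ and $Z$ by $Y^\xi$ outside $B_1$. The jumps of $\psi_i(w_k)$ across $\partial B_1$ tend to zero in $L^1(\partial B_1)$. Hence (9), (15) and lower semicontinuity give
$$\mathcal P(Z,B_2)\le\mathcal P(Y^\xi,B_2).\tag{16}$$

**Proof of (a).** We use the paired calibration of Lawlor and Morgan [LM]. By (8) and (2),
$$\sum_iq_i\cdot D\chi_{S_i}(B_2)=\sum_{i<j}\sigma_{ij}\int_{\Gamma_{ij}\cap B_2}\nu_{ij}\cdot n_{ij}\,d\mathcal H^1\le\mathcal P(Z,B_2).$$
The left side depends only on the values of $Z$ near $\partial B_2$. It therefore equals its value for $Y^\xi$, which is $\mathcal P(Y^\xi,B_2)$. By (16), equality holds, so $n_{ij}=\nu_{ij}$ almost everywhere on $\Gamma_{ij}$.

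Let $\{i,j,l\}=\{1,2,3\}$. We have $\tau_{ij}\cdot\nu_{ij}=0$ and $\tau_{ij}\cdot\nu_{il}<0$, so (8) gives $\tau_{ij}\cdot D\chi_{S_i}\ge0$. Thus $\chi_{S_i}$ is nondecreasing along almost every line with direction $\tau_{ij}$.

Every such line in the half-plane $\{(x-\xi)\cdot\nu_{ij}>0\}$ eventually stays in $(\xi+D_j)\setminus B_1$, where $\chi_{S_i}=0$. So $S_i$ meets this half-plane in a null set. This holds for both $j\ne i$, so $S_i\subset\xi+D_i$ up to a null set, for each $i$. Hence $Z=Y^\xi$.

**Proof of (b).** Let $A=\{\frac14\le|x-\xi|\le\frac12\}$. Subtracting (10) for $\Omega=B_1\setminus A$ from (15) gives
$$\int_{1/4}^{1/2}E_T\big(v_k,\partial B_{\theta r_k}(r_k\xi)\big)\,d\theta\le r_k^{-1}E(v_k,r_kA)\le\frac\Sigma4+o(1).$$
So the first condition in (14) fails on a set of $\theta$ of measure at most $\frac14\cdot\frac{\Sigma}{\Sigma+t_0}+o(1)$. By (a) and Fubini's theorem, the second fails on a set of measure $o(1)$. For large $k$, these two sets do not cover $[\frac14,\frac12]$. ∎

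### 4.3. Descent to the junction

Arguing by contradiction, Lemma 3(b) gives a number $r_*$ with the following property. If $v$ is a minimizer in a good disc $B_r(x)$ with $r\ge r_*$, then it has a good disc $B_{r'}(x')$ with
$$r/4\le r'\le r/2,\qquad|x'-x|\le r/10.$$
The new disc is compactly contained in the old one, so the step can be repeated.

Fix a comparison map $V$ with $\kappa\Sigma<t_0$. Let $v^R$ minimize $E(\cdot,B_R)$ with boundary values $V$. By (13) and the form of $V$, the disc $B_R$ is good for $v^R$ when $R$ is large.

Starting from $B_R$, repeat the step until the radius drops below $r_*$. Label the discs $B_{\rho_n}(x_n)$, $n=0,1,\dots$, from the smallest to the largest. Translate $v^R$ so that $x_0=0$. Then
$$\frac{r_*}4\le\rho_0\le r_*,\qquad2\rho_n\le\rho_{n+1}\le4\rho_n,\qquad|x_n|\le\frac{\rho_1+\dots+\rho_n}{10}\le\frac{\rho_n}5.\tag{17}$$

Let $R\to\infty$. The number of discs tends to infinity, and the translated domain contains $B_{4R/5}$. By interior estimates and a diagonal argument, there is a subsequence along which $v^R\to u$ in $C^1_{\rm loc}(\mathbb R^2)$ and each $\rho_n$ and $x_n$ converges.

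Minimality, (14) and (17) all pass to the limit. So $u$ is a bounded minimizing solution with an infinite sequence of good discs satisfying (17).

It remains to check (3). Let $r_k\to\infty$ and $s>0$. For large $k$, one of these good discs has radius in $[sr_k,4sr_k]$. By (17), it contains $B_{4sr_k/5}$ and is contained in $B_{5sr_k}$. Pass to a subsequence along which its centre and radius, divided by $r_k$, converge, and apply Lemma 3(a). We use this twice.

* With $s=2$, it shows that a subsequence of $u_{r_k}$ converges in $L^1(B_1)$ to $Y^y$, for some $Y\in\mathcal Y$ and $y\in\mathbb R^2$.
* Along that subsequence, with any $s<\frac15$, it shows that $Y^y$ takes all three values on sets of positive measure in $B_{5s}$.

Since $s$ can be arbitrarily small, $y=0$. So every sequence $r_k\to\infty$ has a subsequence along which $u_{r_k}$ converges in $L^1(B_1)$ to an element of $\mathcal Y$. This is (3).

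This proves Proposition B, and with Proposition A, the Theorem. ∎
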